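\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{hoef}{Hoeffding's inequality}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{assu}{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Adaptive Concentration\\ for Regression Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the adaptive concentration theorem of Wager and Walther.
The theorem bounds the gap between the sample and population means of the response
in a leaf, simultaneously over all balanced regression trees in dimension $d$ with
at least $k$ examples per leaf. We describe a leaf by the distances from one of its
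own training points to its faces, and round these distances to a geometric grid.
The leaf mean then lies between two means over the outer rounded rectangle, and one
application of Hoeffding's inequality finishes the proof. The argument gives both
bounds in the theorem. In the finer one, which depends on $\log(dk)$, it lowers the
constant from $9$ to $3$.
\end{abstract}

\section{Introduction}

Regression trees \cite{cart} and random forests \cite{breiman} use their training
data twice, first to choose leaves and then to average the responses inside them.
Wager and Walther \cite{ww} showed that this reuse costs little: if the splits are
balanced and the leaves are not too small, every leaf average that any tree could
produce is close to the corresponding population average. Their proof passes through
eight intermediate results. These build and count a multiscale family of rectangles,
and then compare the number of examples in a leaf with the number in an approximating
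rectangle. We give a proof that needs neither the multiscale count nor the comparison.

\paragraph{Theoretical framework}
The proof rests on two observations. First, a leaf contains training points, and one
of them can serve as an origin. Rounding the distances from this point to the faces
of the leaf down and up to powers of $e^{-1/k}$ gives rectangles
$R_-\subseteq L\subseteq R_+$. The faces are rounded separately, so the number of
possible pairs is a simple product. A slight contraction maps $R_+$ into $R_-$, so
the two volumes are nearly equal.

Second, suppose that the responses lie in $[-M,M]$, and replace those outside $R_-$
by $M$. The resulting mean over $R_+$ is at least the original mean over $L$, both in
the sample and in the population. Using $-M$ gives a lower bound in the same way.
Since $R_+$ contains $L$, it automatically holds at least $k$ examples, and
Hoeffding's inequality applies to it directly.

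\paragraph{Main results}
These observations give a finite-sample inequality (Proposition~\ref{prop:finite}),
from which Theorem~1 of \cite{ww} follows by choosing parameters. We use no
concentration bound for counts, no lower bound on the volume of a leaf, and no
symmetrization, chaining or Vapnik--Chervonenkis theory.

\paragraph{Outline}
Section~\ref{sec:AC} states the theorem and discusses related work.
Section~\ref{sec:dev} states two lemmas and the finite-sample inequality, and deduces
the theorem. The three remaining proofs are in the appendix.

\section{Adaptive Concentration}
\label{sec:AC}

We work in the setting of \cite{ww}. The training examples $(X_i,Y_i)$,
$i=1,\dots,n$, are independent copies of a pair $(X,Y)\in[0,1]^d\times[-M,M]$.

\subsection{Recursive Partitions and Trees}

A recursive partition starts from the single node $[0,1]^d$. Each step divides a node
into its intersections with $\{x:x_j\le\tau\}$ and $\{x:x_j>\tau\}$, for some
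coordinate $j$ and threshold $\tau\in[0,1]$. The undivided nodes are the leaves, and
$L(x)$ is the leaf containing $x$. All of these choices may depend on the data.

\begin{defi}[Valid partition]
Fix $0<\alpha<1/2$ and an integer $1\le k\le n$. A recursive partition $\Lambda$ is
\emph{$\{\alpha,k\}$-valid}, written $\Lambda\in\mathcal V_{\alpha,k}$, if every split
sends at least a fraction $\alpha$ of the node's examples to each side, and every
leaf holds at least $k$ examples.
\end{defi}

\begin{defi}[Fitted and partition-optimal trees]
The \emph{fitted tree} $T_\Lambda(x)$ is the average of the $Y_i$ with $X_i\in L(x)$.
The \emph{partition-optimal tree} is $T^*_\Lambda(x)=\EE[Y\mid X\in L(x)]$, computed
with the leaf held fixed. The largest gap between them is
\[
\Delta=\sup_{x\in[0,1]^d,\ \Lambda\in\mathcal V_{\alpha,k}}
\bigl|T_\Lambda(x)-T^*_\Lambda(x)\bigr|.
\]
\end{defi}

\subsection{The Concentration Bound}

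We consider a sequence of problems indexed by $n$. The dimension $d$, the leaf size
$k$ and the law of $(X,Y)$ may vary with $n$, while $\alpha$ and the constant $\zeta$
below are fixed.

\begin{assu}[Weakly dependent features]
\label{assu:dens}
For some $\zeta\ge1$, the vector $X$ has a density $f$ with
$\zeta^{-1}\le f\le\zeta$ on $[0,1]^d$.
\end{assu}

\begin{assu}[Minimum leaf size]
\label{assu:k}
As $n\to\infty$, we have $\log(n)\max\{\log d,\log\log n\}=o(k)$.
\end{assu}

\begin{theo}[Wager and Walther \cite{ww}]
\label{theo:main}
Let Assumptions~\ref{assu:dens} and~\ref{assu:k} hold. If
$\log(n/k)\log(dk)\to\infty$, then, with probability tending to $1$,
\begin{equation}
\label{eq:general}
\Delta\le 9M\sqrt{\frac{\log(n/k)\,\bigl(\log(dk)+3\log\log n\bigr)}
{k\,\log\bigl((1-\alpha)^{-1}\bigr)}}.
\end{equation}
If $\liminf d/n>0$, then, with no further condition on $k$ and with probability
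tending to $1$,
\begin{equation}
\label{eq:highdim}
\Delta\le 9M\sqrt{\frac{\log(n)\log(d)}{k\,\log\bigl((1-\alpha)^{-1}\bigr)}}.
\end{equation}
\end{theo}

In place of \eqref{eq:general} we prove, under the same conditions, the stronger bound
\begin{equation}
\label{eq:strong}
\Delta\le 3M\sqrt{\frac{\log(n/k)\log(dk)}{k\,\log\bigl((1-\alpha)^{-1}\bigr)}}.
\end{equation}
A forest is an average of trees, so each bound also holds for all forests built from
valid trees.

\paragraph{Remark: The case $k\approx n$}
The condition $\log(n/k)\log(dk)\to\infty$ is automatic when $\limsup k/n<1$. It is
not written in \cite{ww}, but it excludes only sequences for which
\eqref{eq:general} is false; at $k=n$, for example, the right side is zero. Indeed,
suppose that $\log(n/k)\log(dk)$ is bounded along a subsequence. There $k/n\to1$, so
eventually no split is possible and $\Delta=|n^{-1}\sum_iY_i-\EE Y|$. By
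Assumption~\ref{assu:k} we eventually have $\log\log n\le\log k$, so the right side
of \eqref{eq:general} is $O(M/\sqrt n)$. If $Y$ is uniform on $\{-M,M\}$, the central
limit theorem shows that \eqref{eq:general} fails with probability bounded away from
zero.

\subsection{Anchored Brackets vs.\ Earlier Arguments}

The closest work is the original proof \cite{ww}. Its approximating rectangles extend
a construction of Walther \cite{walther} for scan statistics, and Davis and Nielsen
\cite{davis} adapted the method to time series. We keep two ideas from \cite{ww}: the
bound on the depth of a valid tree, and the approximation of a leaf from inside and
outside with small relative error in volume.

A second line of work uses general uniform convergence theory. Balsubramani et al.\
\cite{bals} treat conditional probabilities over Vapnik--Chervonenkis classes, and
Bettinger et al.\ \cite{bett} treat the noise in local averages. Xu, Cai and Tan
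\cite[Lemma~2.6]{xct}, building on \cite{xgt}, bound averages over rectangles with no
assumption on the density. For leaves of depth $s$, these approaches have a
complexity term of order $s\log(dn)$. This matches the order of \eqref{eq:highdim},
but not that of \eqref{eq:general}. When $d$ and $k$ are both of order $\log^3 n$,
for instance, the term has order $\log^2n$, whereas \eqref{eq:general} calls for
$\log n\log\log n$. We know of no earlier proof of \eqref{eq:general} besides the
original one. Our argument reaches it because $\log n$ is paid only once, for the
choice of origin, after which each face costs $\log(2dk^2)$.

The devices that we combine have their own histories. Bracketing goes back to Blum
\cite{blum} and DeHardt \cite{dehardt}. Indexing a set by a training point and then
conditioning on that point is familiar from sample compression \cite{floyd}, and
boxes with side lengths on a geometric grid are used in computational geometry
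\cite{dj}. Bounding a conditional mean by assigning extreme values to doubtful
observations is the idea behind worst-case bounds for missing data \cite{hm}.

\section{Theoretical Development}
\label{sec:dev}

We first place every possible leaf inside one of finitely many thin brackets. We then
bound the error on a leaf by a quantity that depends only on its bracket, and take a
union bound.

\subsection{Notation}

Let $P$ be the law of $(X,Y)$ and let $P_n$ be the empirical law of the training
examples. For $Q\in\{P,P_n\}$ and $A\subseteq[0,1]^d$, we write $Q(A)$ for
$Q(X\in A)$, and $Q[Z\mid A]$ for the mean under $Q$ of a function $Z$ of $(X,Y)$
given $X\in A$. Sets and functions that depend on the data are held fixed in these
expressions. Thus $T_\Lambda(x)=P_n[Y\mid L(x)]$ and $T^*_\Lambda(x)=P[Y\mid L(x)]$.
We write $\#A$ for the number of training points in $A$, and $\lambda$ for Lebesgue
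measure.

An \emph{$s$-rectangle} is the intersection of $[0,1]^d$ with $s$ half-spaces, each
of the form $\{x_j\le\tau\}$ or $\{x_j>\tau\}$ with $\tau\in[0,1]$. Every leaf of
depth at most $s$ is an $s$-rectangle, since we may add copies of the vacuous
constraint $x_1\le1$.

\subsection{A Set of Anchored Brackets}

Fix integers $1\le s<k$. Choose an index $i\in\{1,\dots,n\}$ and, for each
$t=1,\dots,s$, a coordinate $j_t\in\{1,\dots,d\}$, a sign $\sigma_t\in\{-1,1\}$ and a
level $\ell_t\in\{0,\dots,k^2-1\}$. These choices define a \emph{bracket} with
\emph{anchor} $X_i$:
\begin{align*}
R_+&=\bigl\{x\in[0,1]^d:\ \sigma_t(x_{j_t}-X_{ij_t})\le e^{-\ell_t/k}
\text{ for all }t\bigr\},\\
R_-&=\bigl\{x\in[0,1]^d:\ \sigma_t(x_{j_t}-X_{ij_t})\le e^{-(\ell_t+1)/k}
\text{ for all }t\bigr\}.
\end{align*}
There are $n(2dk^2)^s$ choices, and each bracket depends on the data only through its
anchor. Both rectangles contain a neighborhood of the anchor in the cube, so both
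have positive volume.

\begin{lemm}
\label{lemm:brackets}
Let Assumption~\ref{assu:dens} hold.
\begin{enumerate}
\item[(a)] Every bracket satisfies $P(R_+\setminus R_-)\le(\zeta^2s/k)\,P(R_+)$.
\item[(b)] With probability at least $1-\zeta dn^2e^{-k}$, every $s$-rectangle $L$
with $\#L\ge k$ satisfies $R_-\subseteq L\subseteq R_+$ for some bracket.
\end{enumerate}
\end{lemm}

\subsection{Uniform Concentration over Brackets}

Each bracket comes with two modified responses,
\[
Y^\pm=\begin{cases}Y&\text{if }X\in R_-,\\ \pm M&\text{otherwise,}\end{cases}
\]
and two one-sided errors,
\[
E^+=P_n[Y^+\mid R_+]-P[Y^+\mid R_+],\qquad
E^-=P[Y^-\mid R_+]-P_n[Y^-\mid R_+].
\]
The next lemma, which is deterministic, shows that these two numbers control every
set in the bracket.

\begin{lemm}
\label{lemm:sandwich}
If $R_-\subseteq L\subseteq R_+$, $P(L)>0$ and $\#L>0$, then
\[
\bigl|P_n[Y\mid L]-P[Y\mid L]\bigr|\le\max\{E^+,E^-\}
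+2M\,\frac{P(R_+\setminus R_-)}{P(R_+)}.
\]
\end{lemm}

Hoeffding's inequality for $E^\pm$ now gives the finite-sample bound.

\begin{prop}
\label{prop:finite}
Let Assumption~\ref{assu:dens} hold, let $1\le s<k$, and let $\eps>0$. Outside an
event of probability at most
\begin{equation}
\label{eq:fail}
\zeta dn^2e^{-k}+2n(2dk^2)^se^{-k\eps^2/2},
\end{equation}
every $s$-rectangle $L$ with $\#L\ge k$ satisfies
\begin{equation}
\label{eq:finite}
\bigl|P_n[Y\mid L]-P[Y\mid L]\bigr|\le M\Bigl(\eps+\frac{2+2\zeta^2s}{k}\Bigr).
\end{equation}
\end{prop}

\subsection{Proof of Theorem \ref{theo:main}}

We may treat the indices $n$ with $k\le n/2$ and those with $k>n/2$ separately.
Suppose first that $k\le n/2$, and set
\[
D=\frac{\log(n/k)}{\log\bigl((1-\alpha)^{-1}\bigr)},\qquad s=\lfloor D\rfloor,\qquad
\eps=\sqrt{\frac{8D\log(dk)}{k}}.
\]
A child holds at most a fraction $1-\alpha$ of its parent's examples, so a valid leaf
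of depth $m$ has $k\le(1-\alpha)^mn$. Hence $m\le s$, and the leaf is an
$s$-rectangle. Since $\alpha<1/2$, we have $D\ge\log_2(n/k)\ge1$, and so
$n\le2^Dk\le(2k)^D$. Assumption~\ref{assu:k} gives $D=o(k)$ and $\log(dn^2)=o(k)$.

Proposition~\ref{prop:finite} therefore applies for large $n$. The first term of
\eqref{eq:fail} tends to zero, and the second is at most
\[
2(2k)^D(2dk^2)^D(dk)^{-4D}\le2(4/k)^D\le8/k\longrightarrow0.
\]
In \eqref{eq:finite} we have $(2+2\zeta^2s)/k\le4\zeta^2D/k=o(\eps)$. Since
$\sqrt8<3$, this proves \eqref{eq:strong}, and hence \eqref{eq:general}. If
$\liminf d/n>0$, then eventually $k\le n\le d^2$, so $\log(dk)\le3\log d$ and
\eqref{eq:strong} implies \eqref{eq:highdim}.

If $k>n/2$, the only valid leaf is the whole cube, and Chebyshev's inequality gives
$\PP[\Delta>uM/\sqrt k]\le u^{-2}$. Under their respective hypotheses, the right
sides of \eqref{eq:general}, \eqref{eq:highdim} and \eqref{eq:strong} all have the
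form $uM/\sqrt k$ with $u\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{bals}
A.~Balsubramani, S.~Dasgupta, Y.~Freund and S.~Moran.
An adaptive nearest neighbor rule for classification. arXiv:1905.12717, 2019.

\bibitem{bett}
J.~Bettinger, F.~Portier and A.~Saumard.
A theory of shape regularity for local regression maps. arXiv:2501.18204, 2025.

\bibitem{blum}
J.~R. Blum. On the convergence of empiric distribution functions.
\emph{Annals of Mathematical Statistics}, 26:527--529, 1955.

\bibitem{breiman}
L.~Breiman. Random forests. \emph{Machine Learning}, 45:5--32, 2001.

\bibitem{cart}
L.~Breiman, J.~Friedman, R.~Olshen and C.~Stone.
\emph{Classification and Regression Trees}. Wadsworth, 1984.

\bibitem{davis}
R.~A. Davis and M.~S. Nielsen.
Modeling of time series using random forests: theoretical developments.
arXiv:2008.02479, 2020.

\bibitem{dehardt}
J.~DeHardt. Generalizations of the Glivenko--Cantelli theorem.
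\emph{Annals of Mathematical Statistics}, 42:2050--2055, 1971.

\bibitem{dj}
A.~Dumitrescu and M.~Jiang.
On the largest empty axis-parallel box amidst $n$ points. arXiv:0909.3127, 2009.

\bibitem{floyd}
S.~Floyd and M.~Warmuth.
Sample compression, learnability, and the Vapnik--Chervonenkis dimension.
\emph{Machine Learning}, 21:269--304, 1995.

\bibitem{hoeffding}
W.~Hoeffding. Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{hm}
J.~L. Horowitz and C.~F. Manski.
Censoring of outcomes and regressors due to survey nonresponse: identification and
estimation using weights and imputations.
\emph{Journal of Econometrics}, 84:37--58, 1998.

\bibitem{ww}
S.~Wager and G.~Walther.
Adaptive concentration of regression trees, with application to random forests.
arXiv:1503.06388, 2015.

\bibitem{walther}
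G.~Walther. Optimal and fast detection of spatial clusters with scan statistics.
\emph{Annals of Statistics}, 38:1010--1033, 2010.

\bibitem{xct}
Z.~Xu, Y.~Cai and Y.~S. Tan.
On stopping rules and spatial adaptation for CART. arXiv:2608.15649, 2026.

\bibitem{xgt}
Z.~Xu, S.~Ghosh and Y.~S. Tan.
On the statistical optimality of optimal decision trees. arXiv:2603.05340, 2026.

\end{thebibliography}

\appendix

\section{The Anchored Brackets}

\subsection{Proof of Lemma \ref{lemm:brackets}}

(a) Apply the contraction $x_j\mapsto X_{ij}+e^{-1/k}(x_j-X_{ij})$ once to each
coordinate $j$ in the set $\{j_1,\dots,j_s\}$, leaving the other coordinates
unchanged. This map sends the cube into itself and $R_+$ into $R_-$, and it multiplies
volumes by at least $e^{-s/k}\ge1-s/k$. Hence
\[
P(R_+\setminus R_-)\le\zeta\,\lambda(R_+\setminus R_-)
\le\frac{\zeta s}{k}\,\lambda(R_+)\le\frac{\zeta^2s}{k}\,P(R_+).
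\]

(b) Each coordinate of $X$ has density at most $\zeta$, so
$\PP[|X_{ij}-X_{hj}|\le e^{-k}]\le2\zeta e^{-k}$ for $i\ne h$. Thus, with probability
at least $1-\zeta dn^2e^{-k}$, any two training points differ by more than $e^{-k}$
in every coordinate. We work on this event.

Let $L$ be an $s$-rectangle with $\#L\ge k$. It lies on one side of each of its $s$
defining hyperplanes, so each hyperplane is within distance $e^{-k}$ of at most one
training point in $L$. Since $s<k$, some $X_i\in L$ has distances
$r_1,\dots,r_s\in(e^{-k},1]$ to these hyperplanes. For suitable $j_t$ and $\sigma_t$,
the $t$-th constraint defining $L$ reads $\sigma_t(x_{j_t}-X_{ij_t})\le r_t$,
possibly with strict inequality. Take
$\ell_t=\lfloor k\log(1/r_t)\rfloor\in\{0,\dots,k^2-1\}$. Then
$e^{-(\ell_t+1)/k}<r_t\le e^{-\ell_t/k}$ for every $t$, and so
$R_-\subseteq L\subseteq R_+$. \qed

\section{Concentration over Brackets}

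\subsection{Proof of Lemma \ref{lemm:sandwich}}

Let $Q\in\{P,P_n\}$. We have $Y^+\ge Y$ on $L$ and $Y^+=M$ on $R_+\setminus L$. So
$Q[Y^+\mid R_+]$ is at least a convex combination of $Q[Y\mid L]$ and $M$, which in
turn is at least $Q[Y\mid L]$. With the symmetric argument for $Y^-$, this gives
\[
Q[Y^-\mid R_+]\le Q[Y\mid L]\le Q[Y^+\mid R_+].
\]
Consequently,
\begin{align*}
P_n[Y\mid L]-P[Y\mid L]&\le P_n[Y^+\mid R_+]-P[Y^-\mid R_+]=E^++P[Y^+-Y^-\mid R_+],\\
P[Y\mid L]-P_n[Y\mid L]&\le P[Y^+\mid R_+]-P_n[Y^-\mid R_+]=E^-+P[Y^+-Y^-\mid R_+].
\end{align*}
Finally, $Y^+-Y^-$ equals $0$ on $R_-$ and $2M$ elsewhere. \qed

\subsection{Proof of Proposition \ref{prop:finite}}

We use the following case of \cite[Theorem~2]{hoeffding}.

\begin{hoef}
If $Z_1,\dots,Z_m$ are independent and centered, and each takes values in an interval
of length $2M$, then $\PP[Z_1+\dots+Z_m\ge u]\le\exp\bigl(-u^2/(2mM^2)\bigr)$ for all
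$u>0$.
\end{hoef}

Fix the indices defining a bracket, with anchor $X_i$, and fix a sign $\pm$. Put
\[
I=\{h\ne i:X_h\in R_+\},\qquad N=\#R_+=|I|+1,\qquad
Z_h=\pm\bigl(Y^\pm_h-P[Y^\pm\mid R_+]\bigr),
\]
so that $NE^\pm=Z_i+\sum_{h\in I}Z_h$. Condition on $X_i$, which fixes the bracket,
and on $I$. The examples indexed by $I$ are then independent with law
$P(\,\cdot\mid X\in R_+)$. Hence the $Z_h$ with $h\in I$ are independent and centered,
and lie in an interval of length $2M$. When $N\ge k$, we obtain
\[
\PP\Bigl[\,\sum_{h\in I}Z_h\ge NM\eps\ \Big|\ X_i,\,I\Bigr]
\le\exp\Bigl(-\frac{N^2\eps^2}{2(N-1)}\Bigr)\le e^{-k\eps^2/2}.
\]
The anchor contributes $Z_i\le2M$. Removing the conditioning therefore gives
\[
\PP\bigl[\#R_+\ge k\ \text{ and }\ E^\pm>M(\eps+2/k)\bigr]\le e^{-k\eps^2/2}.
\]

Exclude these events for both signs and all $n(2dk^2)^s$ brackets, together with the
exceptional event of Lemma~\ref{lemm:brackets}(b). The total excluded probability is
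at most \eqref{eq:fail}. On the remaining event, every $s$-rectangle $L$ with
$\#L\ge k$ lies in a bracket, with $P(L)\ge P(R_-)>0$ and $\#R_+\ge\#L\ge k$. For
that bracket $\max\{E^+,E^-\}\le M(\eps+2/k)$, so Lemma~\ref{lemm:sandwich} and
Lemma~\ref{lemm:brackets}(a) give \eqref{eq:finite}. \qed

\end{document}
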